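\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{nonsec}[equation]{}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\MRn}{\overline{\mathbb{R}}^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Idk}{{\rm Id}_K}
\DeclareMathOperator{\capa}{cap}

\title[Displacement bounds by reflections]{Displacement bounds for
quasiconformal mappings by finitely many reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vuorinen and Zhang estimated how far a $K$-quasiconformal mapping of the unit
ball of $\Rn$, $n\ge2$, can move a point if it leaves the boundary pointwise
fixed. We prove their theorem, with the same constant, from the
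quasi-invariance of conformal capacity alone. The spherical symmetrization
theorem is replaced by finitely many reflections of one Lipschitz function.
Their theorems on convex domains follow in a stronger form. Their theorem on
uniformly perfect boundaries is proved without capacity estimates for uniformly
perfect sets.
\end{abstract}

\maketitle

\section{Introduction}

How far can a quasiconformal self-mapping of a domain move an interior point
when it moves no boundary point? The question goes back to Teichm\"uller
\cite{t}. For a domain $D\subsetneq\Rn$, $n\ge2$, let $\Idk(\partial D)$ consist
of the $K$-quasiconformal mappings of $\Rn$ onto itself that agree with the
identity outside $D$. The metrics $\rho$, $j$, $k$ and the distortion function
$\varphi_{K,n}$ used below are recalled in Section 2.

For the unit disk the sharp answer is known from Teichm\"uller \cite{t} and
Krzy\.z \cite{k}. In the unit ball $\Bn$, Anderson and Vamanamurthy \cite{av}
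treated mappings with a certain symmetry, and Manojlovi\'c and Vuorinen
\cite{mv} found a bound for all mappings. M.~Vuorinen and X.~Zhang then obtained
the following theorem, whose proof is our main subject.

\begin{theorem}\cite[Theorem 1.2]{vz}\label{ball}
Every $f\in\Idk(\partial\Bn)$ satisfies
$$
\rho_{\Bn}(x,f(x))\le\log\frac{1-\varphi_{1/K,n}(1/2)}{\varphi_{1/K,n}(1/2)},
\qquad x\in\Bn .
$$
\end{theorem}

The proof in \cite{vz} compares a slit in a larger ball with its quasiconformal
image, and we keep this idea. The hard step is the lower bound for the capacity
of the image. In \cite{vz}, as in \cite{mv}, it is taken from the spherical
symmetrization theorem \cite{g,sa}. Quoting the quasiconformal Schwarz lemma
instead would not remove this step, since its standard proof rests on the same
theorem.

We show that much less is needed. Symmetrization rearranges all the values of a
function on all spheres about a point. Here it is enough to move \emph{one}
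value, the maximum, on each of \emph{finitely many} spheres, and one reflection
per sphere does this (Lemma \ref{fold}). The argument uses no isoperimetric
inequality, coarea formula, or convergence theorem for rearrangements. Apart
from the basic properties of capacity and of M\"obius transformations, the whole
proof of Theorem \ref{ball} consists of \ref{fold} and \ref{pfball}.

The reflection step is the polarization of Wolontis \cite{w}, developed for
condensers in space by Dubinin \cite{d} and applied to the modulus metric in
\cite{ps}. It is known that symmetrization inequalities can be derived from
polarization by compactness or approximation \cite{bt,bs}. Close in spirit to
our argument is \O ksendal's proof by reflections of Beurling's projection
theorem \cite{o}. Thus neither the tool nor the statement of Lemma \ref{fold} is
new. Our contribution is the short finite argument that leads from one to the
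other.

The same proof works in a half-space, and this settles the case of convex
domains.

\begin{theorem}\label{convex}
Suppose that $D\subsetneq\Rn$ is convex, $f\in\Idk(\partial D)$ and $x\in D$.
Then
$$
j_D(x,f(x))\le\log A,\qquad A=\frac{2\varphi_{K,n}(1/3)}{1-\varphi_{K,n}(1/3)}.
$$
If $K\le K_n=\bigl(1+\frac{\log2}{n-1+\log3}\bigr)^{n-1}$, then
$$
j_D(x,f(x))\le2\min\{\log2,\ (1+\log6)\log K\}.
$$
\end{theorem}

The corresponding bounds in \cite[Theorems 1.6 and 1.7]{vz} are
$\log(1+\sqrt{A^2-1})$ and $2\sqrt{(1+\log6)(K-1)}$. They follow from Theorem
\ref{convex}, because $A-1\le\sqrt{A^2-1}$ and $\min\{a,b\}\le\sqrt{ab}$. As
$K\to1$, the order improves from $\sqrt{K-1}$ to $K-1$.

The last theorem was proved for connected boundaries by Vuorinen \cite{vu84}.
Its extension in \cite{vz} relies on Aseev's capacity estimate for uniformly
perfect sets \cite{as}.

\begin{theorem}\cite[Theorem 1.9]{vz}\label{perfect}
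Suppose that $D\subsetneq\Rn$ is a $U$-uniform domain and that $\partial D$ is
$\kappa$-uniformly perfect. There is $c=c(n,U,\kappa)>0$ such that
$$
K\ge c\,k_D(x,f(x))^n
$$
whenever $f\in\Idk(\partial D)$ and $x\in D$.
\end{theorem}

We show that one well-placed boundary point can take the place of Aseev's
theorem. Zhou and Rasila \cite{zr} also use one auxiliary boundary point,
together with quasisymmetry, to bound $j_D(x,f(x))$. They do not make the
dependence on $K$ explicit. The H\"older estimates of \cite{vz} concern a
different question and are not discussed here.

\section{Notation and preliminary results}

Our terminology is that of \cite{va,vu88}. We write $\Delta(E,F;G)$ for the
curves in $G$ from $E$ to $F$, omitting $G$ when it is the whole space, and $M$
for the conformal modulus. A homeomorphism is \emph{$K$-quasiconformal} if it
changes the modulus of every curve family by a factor between $1/K$ and $K$.
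A $K$-quasiconformal mapping of $\Rn$ extends to one of $\MRn$ that fixes
$\infty$ \cite[17.3]{va}.

The \emph{hyperbolic metric} $\rho_G$ has density $2R/(R^2-|y-a|^2)$ if $G$ is
the ball with center $a$ and radius $R$, and density $1/d(y,\partial G)$ if $G$
is a half-space. If $G,G'$ are such domains and $\rho_G(x,y)=\rho_{G'}(x',y')$,
then some M\"obius transformation takes $G,x,y$ to $G',x',y'$ \cite{b}.

In a domain $D\subsetneq\Rn$ put $d(y)=d(y,\partial D)$. The
\emph{quasihyperbolic metric} $k_D$ has density $1/d(y)$, and the
\emph{distance ratio metric} is
$$
j_D(x,y)=\log\left(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\right).
$$
One always has $j_D\le k_D$ \cite[(3.4)]{vu88}, and $D$ is \emph{$U$-uniform} if
$k_D\le Uj_D$. Boundaries are taken in $\MRn$. A closed subset of $\MRn$ with at
least two points is \emph{$\kappa$-uniformly perfect} if no ring of modulus
greater than $\kappa$ separates it. We apply this only to rings $\{a<|y|<b\}$,
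whose modulus is $\log(b/a)$.

The Gr\"otzsch capacity
$\gamma_n(t)=M(\Delta(\overline{\Bn},[te_1,\infty]))$ is a decreasing
homeomorphism of $(1,\infty)$ onto $(0,\infty)$, and
\begin{equation}\label{phi}
\varphi_{K,n}(r)=\frac1{\gamma_n^{-1}(K\gamma_n(1/r))},\qquad 0<r<1,\quad K>0.
\end{equation}
In particular, $\varphi_{1/K,n}$ is the inverse of $\varphi_{K,n}$.

By a \emph{test function} we mean a Lipschitz function $u:\Rn\to\mathbb R$ with
compact support in $\Bn$. The \emph{capacity} of a compact set $E\subset\Bn$ is
$$
\capa E=\inf\left\{\int|\nabla u|^n\,dm:\ u\text{ is a test function and }
u\ge1\text{ on }E\right\}.
$$
It equals $M(\Delta(E,\partial\Bn;\Bn))$ \cite[Proposition II.10.2]{r}. Hence
\begin{equation}\label{cap}
\capa[0,re_1]=\gamma_n(1/r),\qquad \capa g(E)\le K\capa E
\end{equation}
for $0<r<1$ and every $K$-quasiconformal $g$ of $\Bn$ onto itself. The first
relation is the definition of $\gamma_n$ after an inversion, and the second
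comes from the definition of quasiconformality.

We now prove the extremal property of the Gr\"otzsch ring directly. Write
$S(t)=\{y:|y|=t\}$.

\begin{lemma}\label{fold}
Let $0<r<1$. If a compact set $E\subset\Bn$ meets $S(t)$ for every $t\in(0,r]$,
then $\capa E\ge\capa[0,re_1]$.
\end{lemma}

\begin{proof}
Let $u$ be an $L$-Lipschitz test function with $u\ge1$ on $E$. Thus
$\max_{S(t)}u\ge1$ for $0<t\le r$.

Fix such a $t$ and choose $y\in S(t)$ with $u(y)\ge1$. If $y=te_1$, put $v=u$.
Otherwise let $\sigma$ be the reflection that exchanges $y$ and $te_1$, and let
$H$ be the side of its mirror that contains $te_1$. The mirror passes through
$0$, so $H$ contains the whole positive $x_1$-axis. Put
$$
v=\max\{u,u\circ\sigma\}\ \text{ in }H,\qquad
v=\min\{u,u\circ\sigma\}\ \text{ outside }H.
$$
The two formulas agree on the mirror, so $v$ is again an $L$-Lipschitz test
function. On each pair $\{p,\sigma(p)\}$ the values of $v$ are those of $u$,
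possibly exchanged. For almost every $p$ the same is true of $|\nabla v|$ and
$|\nabla u|$, by the usual formula for the gradient of a maximum or minimum.
Therefore:
\begin{enumerate}
\item[(i)] $\int|\nabla v|^n\,dm=\int|\nabla u|^n\,dm$, and $v$ has the same
maximum as $u$ on every sphere about $0$;
\item[(ii)] $v(te_1)\ge1$, and $v\ge u$ on the positive $x_1$-axis.
\end{enumerate}

Take an integer $N>Lr$ and perform this step successively for
$t=r/N,2r/N,\dots,r$. By (i) each step is possible, and by (ii) no step undoes
an earlier one. The final function is $L$-Lipschitz and at least $1$ at the
points $(ir/N)e_1$, $1\le i\le N$. So it is at least $1-Lr/N$ on $[0,re_1]$, and
$$
(1-Lr/N)^n\capa[0,re_1]\le\int|\nabla u|^n\,dm .
$$
Let $N\to\infty$ and take the infimum over $u$.
\end{proof}

\section{Proofs of main results}

\begin{nonsec}\label{pfball}{\bf Proof of Theorem \ref{ball}.}
Let $G$ be a ball or a half-space, $f\in\Idk(\partial G)$, $x\in G$ and $0<s<1$.
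Let $B\subset\Bn$ be the open ball with diameter $[0,e_1]$. Its hyperbolic
density at $te_1$ is $1/(t(1-t))$. Define $r\in[s,1)$ by
$$
\rho_G(x,f(x))=\rho_B(se_1,re_1)=\log\frac{(1-s)\,r}{s\,(1-r)},
$$
and let $T$ be a M\"obius transformation taking $G,x,f(x)$ to $B,se_1,re_1$.

The mapping $g=T\circ f\circ T^{-1}$ is $K$-quasiconformal and is the identity
outside $B$. So it maps $\Bn$ onto itself and fixes $0$. The arc $g([0,se_1])$
joins $0$ to $re_1$, whence by Lemma \ref{fold} and \eqref{cap}
$$
\gamma_n(1/r)\le\capa g([0,se_1])\le K\gamma_n(1/s).
$$
By \eqref{phi} this says that $r\le\varphi_{K,n}(s)$. Thus
\begin{equation}\label{general}
\rho_G(x,f(x))\le\log\frac{(1-s)\,\varphi_{K,n}(s)}{s\,(1-\varphi_{K,n}(s))}.
\end{equation}
The theorem is the case $G=\Bn$, $s=\varphi_{1/K,n}(1/2)$. \hfill$\Box$
\end{nonsec}

\begin{remark}
The choice $s=1/3$ in \eqref{general} gives the second bound for the ball in
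\cite[Remark 3.4(1)]{vz}, which is obtained there from a separate construction
with a free parameter.
\end{remark}

\begin{nonsec}{\bf Proof of Theorem \ref{convex}.}
Let $p$ be whichever of $x$ and $f(x)$ is closer to $\partial D$, and let $z$ be
a boundary point nearest to $p$. A supporting hyperplane at $z$ bounds an open
half-space $G\supset D$. Then $f\in\Idk(\partial G)$ and
$d(p,\partial G)\le d(p,\partial D)$. By \eqref{general} with $s=1/3$,
$$
j_D(x,f(x))\le j_G(x,f(x))\le k_G(x,f(x))=\rho_G(x,f(x))\le\log A .
$$

For the second assertion put $\alpha=K^{1/(1-n)}$. We use the standard estimate
$\varphi_{K,n}(r)\le\lambda_n^{1-\alpha}r^\alpha$, where
$4\le\lambda_n<2e^{n-1}$ \cite[7.22, 7.47]{vu88}, and compute as in \cite{vz}.
With $a=(3\lambda_n)^{1-\alpha}\ge1$ we have $\varphi_{K,n}(1/3)\le a/3$ and
$$
\log a\le(1-\alpha)(n-1+\log6).
$$
Since $1-\alpha\le(\log K)/(n-1)$, the right side is at most $(1+\log6)\log K$.
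It is at most $\log2$ precisely when $K\le K_n$. In that case $1\le a\le2$, so
$a(3-a)\ge2$ and $A\le2a/(3-a)\le a^2$. Hence $\log A\le2\log a$, which gives
the assertion. \hfill$\Box$
\end{nonsec}

\begin{nonsec}{\bf Proof of Theorem \ref{perfect}.}
As in \cite{vu84}, we compare two classical modulus estimates
\cite[7.5, 10.12]{va}. For $0<a<b$, the curves joining $\{|p|\le a\}$ to
$\{|p|\ge b\}$ have modulus $\omega_{n-1}(\log(b/a))^{1-n}$, where
$\omega_{n-1}$ is the area of $S(1)$. If disjoint sets $E$ and $F$ both meet
every $S(t)$ with $a<t<b$, then $M(\Delta(E,F))\ge c_n\log(b/a)$, where $c_n>0$
depends only on $n$.

Put $y=f(x)$. Passing to $f^{-1}$ if necessary and translating, we arrange that
$d(x)\le d(y)$, $0\in\partial D$ and $d(x)=|x|$. Then $|y|=e^{3\ell}|x|$ for some
$\ell\ge0$, and
$$
j_D(x,y)\le\log(2+e^{3\ell})\le3\ell+\log3 .
$$

Suppose that $\ell>\kappa$. The boundary contains $0$ and also a point, possibly
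$\infty$, of the ray from $y$ directed away from $0$. Uniform perfectness
therefore gives $w\in\partial D$ with $e^\ell|x|<|w|<e^{2\ell}|x|$. Consider the
disjoint connected sets
$$
E=f^{-1}(\{|p|\le|w|\}),\qquad F=f^{-1}(\{|p|\ge|y|\}).
$$
The first contains the fixed points $0$ and $w$. The second contains $x$ and is
unbounded. Both thus meet every $S(t)$ with $|x|<t<|w|$, and
$$
c_n\ell\le M(\Delta(E,F))\le
K\omega_{n-1}\left(\log\frac{|y|}{|w|}\right)^{1-n}
\le K\omega_{n-1}\ell^{1-n}.
$$
In all cases, then, $\ell\le\max\{\kappa,(K\omega_{n-1}/c_n)^{1/n}\}$. As
$K\ge1$, we obtain
$$
j_D(x,y)\le CK^{1/n},\qquad
C=\log3+3\max\{\kappa,(\omega_{n-1}/c_n)^{1/n}\}.
$$
Since $k_D\le Uj_D$, the theorem holds with $c=(UC)^{-n}$. \hfill$\Box$
\end{nonsec}

\begin{thebibliography}{Vu88}

\bibitem[AV]{av} G.~D. Anderson and M.~K. Vamanamurthy, \emph{An extremal
displacement mapping in $n$-space}, Complex Analysis Joensuu 1978, Lecture Notes
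in Math. 747, Springer, 1979, 1--9.

\bibitem[As]{as} V.~V. Aseev, \emph{Continuity of conformal capacity for
condensers with uniformly perfect plates}, Siberian Math. J. 40 (1999),
205--213.

\bibitem[BT]{bt} A. Baernstein II and B.~A. Taylor, \emph{Spherical
rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke
Math. J. 43 (1976), 245--268.

\bibitem[B]{b} A.~F. Beardon, \emph{The Geometry of Discrete Groups}, Springer,
1983.

\bibitem[BS]{bs} F. Brock and A.~Yu. Solynin, \emph{An approach to
symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000),
1759--1796.

\bibitem[D]{d} V.~N. Dubinin, \emph{Transformations of condensers in
$n$-space}, J. Math. Sci. 70 (1994), 2085--2096.

\bibitem[G]{g} F.~W. Gehring, \emph{Symmetrization of rings in space}, Trans.
Amer. Math. Soc. 101 (1961), 499--519.

\bibitem[K]{k} J. Krzy\.z, \emph{On an extremal problem of F.~W. Gehring}, Bull.
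Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 16 (1968), 99--101.

\bibitem[MV]{mv} V. Manojlovi\'c and M. Vuorinen, \emph{On quasiconformal maps
with identity boundary values}, Trans. Amer. Math. Soc. 363 (2011), 2467--2479.

\bibitem[O]{o} B. \O ksendal, \emph{Projection estimates for harmonic measure},
Ark. Mat. 21 (1983), 191--203.

\bibitem[PS]{ps} S. Pouliasis and A.~Yu. Solynin, \emph{Infinitesimally small
spheres and conformally invariant metrics}, arXiv:1812.04651.

\bibitem[R]{r} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\bibitem[S]{sa} J. Sarvas, \emph{Symmetrization of condensers in $n$-space},
Ann. Acad. Sci. Fenn. Ser. A I 522 (1972).

\bibitem[T]{t} O. Teichm\"uller, \emph{Ein Verschiebungssatz der quasikonformen
Abbildung}, Deutsche Math. 7 (1944), 336--343.

\bibitem[Va]{va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional
Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

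\bibitem[Vu84]{vu84} M. Vuorinen, \emph{A remark on the maximal dilatation of a
quasiconformal mapping}, Proc. Amer. Math. Soc. 92 (1984), 505--508.

\bibitem[Vu88]{vu88} M. Vuorinen, \emph{Conformal Geometry and Quasiregular
Mappings}, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem[VZ]{vz} M. Vuorinen and X. Zhang, \emph{Distortion of quasiconformal
mappings with identity boundary values}, J. London Math. Soc. (2) 90 (2014),
637--653. Numbering refers to arXiv:1203.0427.

\bibitem[W]{w} V. Wolontis, \emph{Properties of conformal invariants}, Amer. J.
Math. 74 (1952), 587--606.

\bibitem[ZR]{zr} Q. Zhou and A. Rasila, \emph{Teichm\"uller's problem for Gromov
hyperbolic domains}, arXiv:2010.11542.

\end{thebibliography}

\end{document}
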